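# THE CONTINUUM LIMIT OF BRAIDED TENSOR PRODUCTS AND SELF-DUALITY IN 2D QUANTUM GRAVITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Majid identified the braided tensor powers of the quantum plane with a discretised exchange algebra of 2D quantum gravity, leaving the continuum limit aside. We construct this limit. The braided tensor powers of quantum $d$-space, with $q=e^{-i\pi b^2}$, act faithfully on the Hilbert space of a chiral free field. For every $0<b<1$ their smeared generators converge, in the strong resolvent sense, to positive self-adjoint fields obeying the exchange algebra. We deduce the operator identity $(Q_b/\Gamma(b^2))^{1/b}=(Q_{1/b}/\Gamma(b^{-2}))^{b}$ between the two screening charges of Liouville theory on an interval. For $b>1$ the lattice screening charge misses its expected limit by an explicit factor.

**1.** The braided tensor product joins two algebras covariant under a quantum group into a third, in which the factors are exchanged by the braiding. Majid [1] iterated this operation for the quantum plane and other Zamolodchikov algebras. If $B$ is quantum $d$-space with the standard $SL_q(d)$ $R$-matrix, then $B^{\underline\otimes N}$ has generators $x_1(m),\dots,x_d(m)$ at $N$ ordered sites $m$, with

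$$x_i(m)x_j(m)=q\,x_j(m)x_i(m)\qquad(i>j),\tag{1}$$

$$x_i(m)x_j(n)=q^{-1/d}\Big(q^{\delta_{ij}}x_j(n)x_i(m)+(q-q^{-1})1_{i>j}\,x_i(n)x_j(m)\Big)\qquad(m>n).\tag{2}$$

Ordered monomials form a basis, and the coaction $x_i(m)\mapsto x_j(m)t^j{}_i$ is an algebra homomorphism. Majid observed that for $d=2$, (2) is the exchange relation of Gervais [2] with the world-sheet co-ordinate made discrete. This compares relations. It does not show that the generators tend to fields as the mesh goes to zero.

Lattice versions of Liouville and Toda theory are well developed [3–7], but their continuum limits are taken there formally or tested on particular quantities. In the continuum, the closest work is Teschner's [8, 9]. He notes that the screening charge $Q_b=\int{:}e^{2b\varphi}{:}$ is densely defined and positive when $2b^2<1$. He then uses its complex powers and continues in $b$, in a treatment which he describes as somewhat formal. We know of no earlier proof of operator convergence for any $b>0$.

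We prove the following.

- The screened fields are positive self-adjoint operators for all $b>0$, and their minimal and maximal definitions agree (Section 3).
- They are the limits of the generators of $B^{\underline\otimes N}$ for all $d\geq2$ and $0<b<1$ (Section 4). For $d=2$ this is the whole range $c=1+6(b+1/b)^2>25$, whereas second-moment estimates stop at $c>28$.
- They satisfy (2) on a common invariant domain (Section 5).
- The two screening charges are powers of each other, with an explicit constant (Sections 6 and 7).

The last identity is anticipated in Teschner's work. The constant is the one that makes formula (2.18) of [9], derived there under an analyticity assumption, self-dual.

**2.** Let $\varphi$ be the chiral free field with values in $\mathbb R^{d-1}$, normalised as in [9]. Each component acts on its own copy of $L^2(\mathbb R)\otimes\mathcal F$, where $\mathcal F$ is the Fock space over $\ell^2(\mathbb N)$. We call the total space $\mathcal H$. Inner products are linear on the right.

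Fix an even smooth probability density $\rho$ with compact support in $|y|<1/(2d)$, and let $\rho_\epsilon(y)=\rho(y/\epsilon)/\epsilon$. The mollified field $\rho_\epsilon*\varphi$ is

$$\varphi_\epsilon(y)=\mathsf q+\mathsf py+a^*(k_\epsilon(y))+a(k_\epsilon(y)),\qquad[\mathsf q,\mathsf p]=\tfrac i2,\qquad k_\epsilon(y)=\Big(\frac{\hat\rho(\epsilon n)e^{iny}}{\sqrt{2n}}\Big)_{n\ge1},$$

and $\epsilon=0$ gives $\varphi$ itself. In each component $[\varphi(x),\varphi(y)]=i\pi/2$ for $0<y-x<2\pi$. Put $\Delta_\epsilon(t)=\langle k_\epsilon(0),k_\epsilon(t)\rangle$, so that

$$-2\,\mathrm{Re}\,\Delta_\epsilon=\rho_\epsilon*\rho_\epsilon*\log|2\sin(t/2)|.\tag{3}$$

Thus $e^{-2\mathrm{Re}\Delta_\epsilon(t)}$ is comparable to $|t|+\epsilon$ on compact subsets of $(-2\pi,2\pi)$. Away from $2\pi\mathbb Z$, each derivative of $\Delta_\epsilon$ is bounded uniformly in $\epsilon$.

Let $H$ be the oscillator energy, with spectral projections $P_E$. Let $H_0$ be the number operator of the zero modes $\mathsf q+i\mathsf p$, and $\Omega$ the joint ground state. Let $\mathcal D$ be spanned by products of an eigenvector of $H$ and a zero-mode function that is a polynomial times a complex Gaussian.

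For charges $\alpha_1,\dots,\alpha_r\in\mathbb R^{d-1}$ and $\mathbf y\in\mathbb R^r$, define on $\mathcal D$

$$T_\epsilon(\mathbf y)=\exp\Big(\sum_j\alpha_j\cdot(\mathsf q+\mathsf py_j)\Big)\exp\Big(2\sum_j\alpha_j\cdot a(k_\epsilon(y_j))\Big),\qquad T=T_0.$$

For $\epsilon>0$ the normal-ordered exponential is the positive self-adjoint operator

$$V_\epsilon(\mathbf y)=\exp\Big(2\sum_j\alpha_j\cdot\varphi_\epsilon(y_j)-2\sum_{i,j}\alpha_i\cdot\alpha_j\,\Delta_\epsilon(y_j-y_i)\Big).$$

By the Baker–Campbell–Hausdorff formula, $T_\epsilon$ is a unitary Weyl operator times $V_\epsilon^{1/2}$. This extends $T_\epsilon$ to the domain of $V_\epsilon^{1/2}$.

A *profile* is a function $f$ which is positive and uniformly continuous on an open interval $I$ of length less than $2\pi$, vanishes elsewhere, and satisfies $\min(f(x),f(z))\le Cf(y)$ for $x<y<z$. The indicator $1_I$ is one. A profile is *Gevrey* if $|f^{(k)}|\le C^{k+1}k!^{3/2}$ on $\mathbb R$; its Fourier transform is then $O(e^{-c|t|^{2/3}})$. Examples are the positive powers of $\chi(y)=\exp(1-(1-y^2)^{-2})\,1_{|y|<1}$.

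We now realise $B^{\underline\otimes N}$ on $\mathcal H$. The construction is a lattice Coulomb gas in the manner of Babelon [3]. Put $q^s=e^{-i\pi b^2s}$. Choose $\omega_1,\dots,\omega_d\in\mathbb R^{d-1}$ with $\omega_i\cdot\omega_j=\delta_{ij}-1/d$, and set

$$\alpha_j=b(\omega_j-\omega_{j-1})/\sqrt2,\qquad\omega_0=0.\tag{4}$$

Then $|\alpha_j|\le b$ and $\alpha_j\cdot\alpha_{j+1}=-b^2/2$, and all other pairs are orthogonal.

Fix a profile $f$ on $I$, and let $\epsilon=2\pi/M$ with $M$ a large integer. The sites are the $N$ integers $m$ with $[(m-1)\epsilon,m\epsilon]\subset I$. Site $m$ carries the points $y_j(m)=(m-j/d)\epsilon$ of colours $j=1,\dots,d$. Let $u_j(m)$ be $V_\epsilon(y_j(m))$ for the single charge $\alpha_j$, multiplied by $\epsilon f(y_j(m))$ if $j\ge2$. Define

$$x_j(m)=q^{-(j-1)/2}\sum_{m_j\le\dots\le m_2\le m}u_j(m_j)\cdots u_2(m_2)\,u_1(m).\tag{5}$$

These operators preserve the space generated from $\mathcal D$ by exponentials of creation operators. We claim that *they form a faithful representation of $B^{\underline\otimes N}$.*

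The mollifiers have disjoint supports. Hence $u'u=q^{2\alpha\cdot\alpha'/b^2}uu'$ whenever $u$, of charge $\alpha$, lies to the left of $u'$, of charge $\alpha'$. We build up (5) by adding the points one at a time, from right to left.

A point $u$ of colour 1 creates a new site with $x=(u,0,\dots,0)$. The older generators obey $x_iu=q^{\delta_{i1}-1/d}ux_i$, which is all that (1) and (2) require.

A point $u$ of colour $j\geq2$ obeys $x_iu=q^{\delta_{ij}-\delta_{i,j-1}}ux_i$, and replaces $x_j$ by $x_j+q^{-1/2}ux_{j-1}$ at all sites. This preserves the relations by covariance. Indeed, take the quantum matrix $t$ which is the identity except for a block $\left(\begin{smallmatrix}K&P\\0&K^{-1}\end{smallmatrix}\right)$ in places $j-1,j$, where $PK=qKP$. The elements $\hat x_i=x_it^i{}_i$ and $\hat u=PK^{-1}$ generate the skew polynomial extension of the braided tensor power with the stated commutation rule. The coaction sends $x_j$ to $\hat x_j+\hat u\hat x_{j-1}$ and each other $x_i$ to $\hat x_i$.

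For faithfulness, order monomials in the $u$'s lexicographically, rightmost point first. The leading term of $x_j(m)$ is a multiple of $u_j(m)\cdots u_1(m)$, so distinct ordered monomials in the $x$'s have distinct leading terms. Distinct monomials in the $u$'s send $\Omega$ to distinct exponential vectors, and these are linearly independent. This proves the claim.

Now let $g$ be a profile on $J$, with $\bar J\subset I$. The phase in (5) makes each summand a positive multiple of some $V_\epsilon(\mathbf y)$. Therefore

$$\xi_{r,\epsilon}(g):=\epsilon\sum_mg(y_1(m))\,x_r(m)=\epsilon^r\sum_{\mathbf y}w_\epsilon(\mathbf y)V_\epsilon(\mathbf y),\tag{6}$$

where $\mathbf y$ runs over a product of $r$ translates of $\epsilon\mathbb Z$. Sums of positive operators are always taken as form sums, so (6) is self-adjoint. By (3), the weights $w_\epsilon\ge0$ are uniformly bounded, vanish outside $\bar O$, and converge locally uniformly on $O$ to $w$, where

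$$w(\mathbf y)=g(y_1)\prod_{j=2}^rf(y_j)\Big(2\sin\frac{y_{j-1}-y_j}2\Big)^{b^2},\qquad O=\{y_r<\dots<y_1,\ y_1\in J,\ y_r\in I\}.\tag{7}$$

We set $w=0$ outside $O$.

**3.** The candidate for the limit of (6) is the form $\int w\,\|T(\mathbf y)\psi\|^2d\mathbf y$. In this section the charges are arbitrary. We begin with some bounds.

If $|k_n|\le Cn^{-1/2}$, then Cauchy–Schwarz gives $\|a(k)\psi\|\le C'\|H^{1/2}\psi\|$, and hence

$$\|e^{a(k)}P_E\|\le e^{C'\sqrt E}.\tag{8}$$

Also $\|P_Ee^{a^*(k)}\Omega\|^2$ is the coefficient of $t^E$ in $\exp\sum|k_n|^2t^n$. It is at most the same coefficient in $(1-t)^{-C^2}$, so it grows polynomially in $E$. This stays true with any $\eta\in\mathcal D$ in place of $\Omega$.

Let $\mathcal S$ be the Fréchet space with norms $\|e^{K(\sqrt H+\sqrt{H_0})}\psi\|$, $K>0$. It contains $\mathcal D$ densely. The $m$th power of a zero-mode creation or annihilation operator has norm at most $(n+m)^{m/2}$ on level $n$, and $\sum_mC^m(n+m)^{m/2}/m!\le C'e^{C'\sqrt n}$. So $e^{s\cdot\mathsf q+s'\cdot\mathsf p}$ acts continuously on $\mathcal S$ and is entire in $s,s'$. With (8), this makes $T(\mathbf y):\mathcal S\to\mathcal H$ continuous, locally uniformly in $\mathbf y$.

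For real $G\in C_c^\infty(\mathbb R^r)$ and $\eta\in\mathcal D$, put

$$T_\epsilon^*(G,\eta)=\sum_E\int G(\mathbf y)\,P_ET_\epsilon(\mathbf y)^*\eta\,d\mathbf y,$$

using the formal adjoint when $\epsilon=0$. If $\eta$ has energy $E_0$, translating all the $y_j$ by $t$ multiplies the oscillator factor by $e^{i(E-E_0)t}$. Integration by parts in this direction beats the polynomial growth. So the series converges in $\mathcal H$, and is continuous in $\epsilon\ge0$, in the charges and in $G$.

Let $w$ be bounded, positive and continuous on a bounded open set $O$, and zero elsewhere. Define the *maximal form* by $\mathcal E_w(\psi)=\int w\|F\|^2$ if there is $F\in L^2(O,w;\mathcal H)$ with

$$\langle T^*(G,\eta),\psi\rangle=\int G(\mathbf y)\langle\eta,F(\mathbf y)\rangle\,d\mathbf y\qquad(G\in C_c^\infty(O),\ \eta\in\mathcal D),\tag{9}$$

and by $\mathcal E_w(\psi)=\infty$ otherwise. For $\psi\in\mathcal S$ we have $F=T\psi$. Taking weak limits of $F$ shows that $\mathcal E_w$ is weakly lower semicontinuous, even jointly in $\psi$ and the charges. In particular it is closed. It is monotone in $w$, and $\mathcal E_{w_n}\uparrow\mathcal E_w$ when $w_n\uparrow w$.

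**Theorem 1.** *For $w$ as in (7) and any charges, $\mathcal D$ is a core for $\mathcal E_w$.*

The proof is by dilation and mollification, as for Sobolev spaces on a star-shaped domain.

For the mollification, let $L=\mathsf p^2+H$. The space $\mathcal D$ is invariant under $e^{itL}$ and under $W=e^{i(s\cdot\mathsf q+s'\cdot\mathsf p)}$. Conjugation by the first translates $T(\mathbf y)$, and conjugation by the second multiplies it by a scalar. So

$$\mathcal E_w(e^{itL}\psi)=\mathcal E_{w(\cdot+t)}(\psi),\qquad\mathcal E_w(W\psi)\le e^{C(|s|+|s'|)}\mathcal E_w(\psi).\tag{10}$$

Let $S_\delta$ be the average of $We^{itL}$, where $(s,s')$ is a centred Gaussian of variance $\delta$ and $t$ has density proportional to $\chi(t/\delta)$. For small $\delta$ the average of $W$ is a multiple of $\theta^{H_0}$ with $0<\theta<1$. The average of $e^{itL}$ is $O(e^{-c(\delta E)^{2/3}})$ on level $E$. Hence $S_\delta\mathcal H\subset\mathcal S$, and $S_\delta\to1$ strongly. By Jensen's inequality,

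$$\mathcal E_w(S_\delta\psi)\le(1+o(1))\sup_{|t|\le\delta}\mathcal E_{w(\cdot+t)}(\psi).\tag{11}$$

For the dilation, let $\gamma$ be the Möbius map with $\gamma^{-1}(z)=e^{-it}(z-c)/(1-\bar cz)$, where $c,t$ are small. On angles, $\gamma^{-1}(y)=y-t-2\arg(1-\bar ce^{iy})$. For $|z|<1$ put $e(z)=(z^n/\sqrt{2n})_n$ and $\phi(z)=a^*(e(z))+a(e(z))$. Since $\langle e(z),e(z')\rangle=-\frac12\log(1-\bar zz')$, the map $e(z)\mapsto e(\gamma z)-e(c)$ extends to a unitary. Let $\Pi_\gamma$ be its second quantisation, and put

$$U_\gamma=e^{it\mathsf p^2}e^{2i\mathsf p\cdot\phi(c)}\,\Pi_\gamma.$$

Write $y=\gamma(x)$. Conjugation by $\Pi_\gamma$ turns the oscillator part of $\varphi(x)$ into that of $\varphi(y)$, minus $\phi(c)$. The middle factor adds $\phi(c)$ to $\mathsf q$ and $2\mathsf p\arg(1-\bar ce^{iy})$ to the oscillator part. The remaining factor adds $t\mathsf p$ to $\mathsf q$. Thus $U_\gamma\varphi(x)U_\gamma^*=\varphi(\gamma x)$, and $U_\gamma\to1$ strongly as $\gamma\to\mathrm{id}$. We claim that, uniformly for $\gamma$ near the identity,

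$$\mathcal E_w(U_\gamma\psi)\le C\,\mathcal E_{w\circ\gamma}(\psi).\tag{12}$$

The operator $U_\gamma^*V_\epsilon(\mathbf y)U_\gamma$ is an exponential of $\varphi$ smeared with the transported mollifiers. Its normal-ordering constant differs from the one proper to those mollifiers by a bounded factor, because

$$|e^{i\gamma x}-e^{i\gamma x'}|^2=\gamma'(x)\gamma'(x')\,|e^{ix}-e^{ix'}|^2.$$

So for $\psi\in\mathcal D$ we have $\|T_\epsilon(\mathbf y)U_\gamma\psi\|^2\le C\|T(\gamma^{-1}\mathbf y)\psi\|^2+o(1)$, uniformly on $O$. Any weak limit of $T_\epsilon U_\gamma\psi$ satisfies (9) for $U_\gamma\psi$. This gives (12) on $\mathcal D$, and then on $\mathcal S$ by semicontinuity. For general $\psi$, apply it to $S_\delta\psi$ and a continuous weight $w'\le w$ compactly supported in $O$. Use (11), let $\delta\to0$, and then let $w'\uparrow w$.

Finally, take $w$ as in (7). Let $\gamma_n\to\mathrm{id}$ along the Möbius flow with a repelling point $y_0\in J$ and an attracting point outside the arc $\bar I$. If $\delta_n\to0$ fast enough, then

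$$w(\gamma_n\mathbf y+t)\le Cw(\mathbf y)\qquad(|t|\le\delta_n),$$

with $C$ independent of $n$. Indeed, near $y_0$ the profiles are bounded below. Elsewhere $y_j$ lies between $y_0$ and $\gamma_ny_j+t$ whenever the latter is in $I$, so the inequality defining a profile applies. The sine factors change by a bounded ratio.

If $\mathcal E_w(\psi)<\infty$, the vectors $S_{\delta_n}U_{\gamma_n}\psi\in\mathcal S$ therefore tend to $\psi$ with bounded form norm, by (11) and (12). They converge weakly in the form domain, so $\psi$ lies in the form closure of $\mathcal S$, which is that of $\mathcal D$. This proves Theorem 1.

We write $\xi_r(g)$ for the positive self-adjoint operator of $\mathcal E_w$ with the charges (4). These are the exchange fields in Coulomb gas form, with the lower limit of the screening integrals set by $f$. For $d=2$, $r=1$ and a charge $\alpha>0$ we write $Q_\alpha(g)$ instead. This is the operator $\int g\,{:}e^{2\alpha\varphi}{:}$.

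**4.** We now take the continuum limit.

**Theorem 2.** *Suppose $|\alpha_j|<1$ for all $j$. Let $w$ be as in (7), and let $w_\epsilon\geq0$ be uniformly bounded, zero outside $\bar O$ and locally uniformly convergent to $w$ on $O$. Then $\epsilon^r\sum w_\epsilon(\mathbf y)V_\epsilon(\mathbf y)$ converges in the strong resolvent sense to the operator of $\mathcal E_w$. In particular $\xi_{r,\epsilon}(g)\to\xi_r(g)$ for all $0<b<1$, whatever the choice of $\rho$.*

Let $\mathcal E_\epsilon$ be the lattice form. By Mosco's theorem [10], strong resolvent convergence is equivalent to the following two conditions.

(i) Each $\psi$ is a norm limit of vectors $\psi_\epsilon$ with $\limsup\mathcal E_\epsilon(\psi_\epsilon)\le\mathcal E_w(\psi)$.

(ii) If $\psi_\epsilon\to\psi$ weakly, then $\mathcal E_w(\psi)\le\liminf\mathcal E_\epsilon(\psi_\epsilon)$.

On $\mathcal D$ the forms converge, being Riemann sums. Theorem 1 and a diagonal argument then give (i).

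For (ii), pass to a subsequence along which $\mathcal E_\epsilon(\psi_\epsilon)$ tends to its lower limit, assumed finite. Extend $F_\epsilon(\mathbf y)=T_\epsilon(\mathbf y)\psi_\epsilon$ from the lattice as a step function. Along a further subsequence it converges weakly in $L^2_{\rm loc}(O;\mathcal H)$ to some $F$ with $\int w\|F\|^2\le\lim\mathcal E_\epsilon(\psi_\epsilon)$. We must verify (9). By density we may take $G=\prod G_j(y_j)$, where the $G_j$ have pairwise disjoint supports.

Write the lattice measure in the $j$th variable, of mass $\epsilon$ per point, as $\mu_j=dy_j+\nu_j$. Introduce complex multiples of the charges by

$$Y_{\mathbf z}(\mathbf y)=T_\epsilon(\mathbf y)^*\exp\Big(2\sum_j(z_j-1)\,\alpha_j\cdot a^*(k_\epsilon(y_j))\Big)\eta.$$

For $A\subset\{1,\dots,r\}$, let $Y_{\mathbf z,A}$ be the integral of $GY_{\mathbf z}$ against $\nu_j$ for $j\in A$ and against $dy_j$ for $j\notin A$. Put $\Xi_A(\mathbf z)=\langle\psi_\epsilon,Y_{\mathbf z,A}\rangle$ and $\Xi=\sum_A\Xi_A$. These are entire functions. At $\mathbf z=\mathbf 1=(1,\dots,1)$,

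$$\Xi(\mathbf 1)\to\int G\langle F,\eta\rangle,\qquad\Xi_\emptyset(\mathbf 1)\to\langle\psi,T^*(G,\eta)\rangle.$$

So we need $\Xi(\mathbf 1)-\Xi_\emptyset(\mathbf 1)\to0$.

Let $s=\max|\alpha_j|^2<1$. Write $\lesssim$ for an inequality that holds on compact sets of $\mathbf z$ up to a factor $C_\theta\epsilon^{-\theta}$, for every $\theta>0$. We shall show that

$$|\Xi(\mathbf z)|\lesssim\prod_j\epsilon^{-s|z_j-1|^2},\qquad|\Xi_A(\mathbf z)|\lesssim\prod_{j\in A}\epsilon^{\frac12-s|z_j|^2}.\tag{13}$$

Both follow from norm estimates in which we may take the oscillator part of $\eta$ to be the vacuum. For if $\hat n$ is the particle number and $\lambda>1$, a polynomial $P$ in creation operators obeys $\|P\Psi\|\le C_\lambda\|\lambda^{\hat n}\Psi\|$, and $\lambda^{\hat n}$ merely multiplies the exponent of an exponential vector by $\lambda$.

For the first bound, move $T_\epsilon^*$ onto $\psi_\epsilon$ and apply Cauchy–Schwarz. The lattice $L^2$ norm of $F_\epsilon$ on the support of $G$ is bounded. The remaining exponential vector has the stated norm by (3), since the $y_j$ are separated.

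For the second bound, let $m_j$ denote the measures defining $Y_{\mathbf z,A}$. Then

$$\|Y_{\mathbf z,A}\|^2=\int\Theta(\mathbf y,\mathbf y')\prod_je^{4s_j\Delta_\epsilon(y_j'-y_j)}\,dm_j(y_j)\,dm_j(y_j'),\qquad s_j=|z_j|^2|\alpha_j|^2.$$

Here $\Theta$ collects the test functions, the zero modes and the contractions between different indices. It is bounded in $C^\infty$ uniformly in $\epsilon$, and supported in a cube of side less than $2\pi$. Expand it in a Fourier series, whose coefficients then decay rapidly and uniformly. The integral of each term $e^{i(\mathbf l\cdot\mathbf y-\mathbf l'\cdot\mathbf y')}$ factorises over $j$.

Fix $j$ and write $e^{4s_j\Delta_\epsilon(t)}=\sum_{E\ge0}c_Ee^{iEt}$. We have

$$0\le c_E\le C(1+E)^C,\qquad\sum_Ec_E\le C\epsilon^{-2s_j},\qquad Ec_E=2s_j\sum_{n=1}^E\hat\rho(\epsilon n)^2c_{E-n},$$

the last by differentiation in $t$. If $m_j=dy_j$, the factor is at most $4\pi^2c_{l_j}$, with $c_E=0$ for $E<0$. The Fourier coefficients of $\nu_j$ have modulus $2\pi$ on $M\mathbb Z\setminus\{0\}$ and vanish elsewhere. So if $m_j=\nu_j$, the factor is at most $4\pi^2\sum c_E$, summed over $E\equiv l_j\pmod M$ with $E\ne l_j$.

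When $|l_j|\le M/2$, all these $E$ are at least $M/2$. The sum of $\hat\rho(\epsilon n)^2$ over a residue class modulo $M$ is uniformly bounded, so the recursion bounds the factor by $C\epsilon^{1-2s_j}$. When $|l_j|>M/2$, the full sum is at most $C|l_j|\epsilon^{1-2s_j}$. Summing the Fourier series proves (13).

At $\mathbf z=\mathbf 1$ the second bound suffices if $s<1/2$. To reach $s<1$ we combine the two bounds by Cauchy's formula. Put $\tau=(1-s)/4$ and $z-1=u+iv$. Consider the rectangle $-\frac12\le u\le\tau/4$, $|v|\le\tau^{-1/2}$. For entire $h$,

$$h(1)=\frac1{2\pi i}\oint h(z)\,\epsilon^{\tau(z-1)-(z-1)^2}\frac{dz}{z-1}=\mathcal Lh+\mathcal Rh,$$

where $\mathcal L$ is the integral over the left side and $\mathcal R$ is that over the other three. The power of $\epsilon$ has modulus $\epsilon^{\tau u-u^2+v^2}$. On the left side,

$$\tau u-u^2+v^2+\tfrac12-s|z|^2\ge\tau/2.$$

On the other three sides,

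$$\tau u-u^2+v^2-s|z-1|^2\ge\tau^2/8.$$

Apply $\mathbf L=\mathcal L_1\cdots\mathcal L_r$, with one factor in each variable. Writing each $\mathcal L_j$ as evaluation at 1 minus $\mathcal R_j$, we find from (13) that

$$\mathbf L\Xi=\Xi(\mathbf 1)+o(1),\qquad\mathbf L\Xi_\emptyset=\Xi_\emptyset(\mathbf 1)+o(1).$$

For $A\neq\emptyset$, make this replacement only for $j\notin A$, and estimate the other integrals on the left side. This gives $\mathbf L\Xi_A=o(1)$. Since $\Xi=\sum_A\Xi_A$, condition (ii) follows and Theorem 2 is proved.

The operator $\mathcal L$ plays the part of the removal of thick points in Berestycki's treatment of Gaussian multiplicative chaos [11]. That argument does not apply directly here, because the $\varphi_\epsilon(y)$ do not commute.

**5.** Next we show that the relations survive in the limit. The use of Gevrey test functions for fields of this growth goes back to Jaffe [12].

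**Theorem 3.** *Let $b>0$ and let the profiles be Gevrey. Then $\xi_r(g)$ and $Q_\alpha(g)$ map $\mathcal S$ continuously into itself. If the support of $g'$ lies to the right of that of $g$, then on $\mathcal S$*

$$\xi_i(g')\xi_j(g)=q^{-1/d}\Big(q^{\delta_{ij}}\xi_j(g)\xi_i(g')+(q-q^{-1})1_{i>j}\,\xi_i(g)\xi_j(g')\Big).\tag{14}$$

Consider the blocks $\int w\,P_ET(\mathbf y)^*T(\mathbf y)P_{E'}\,d\mathbf y$. By (8) the oscillator factor has norm at most $e^{C(\sqrt E+\sqrt{E'})}$. Along a line $\mathbf y+t$ it varies as $e^{i(E-E')t}$. On the same line the sine factors in $w$ are constant, the profiles are Gevrey, and the zero-mode factor is entire. Integration in $t$ therefore gains a factor $e^{-c|E-E'|^{2/3}}$.

Since $\sqrt E\le\sqrt{E'}+\sqrt{|E-E'|}$, the blocks sum to a continuous operator on $\mathcal S$. It represents $\mathcal E_w$ against the core $\mathcal D$, so it is the restriction of the self-adjoint operator. The estimates are locally uniform for complex $b$ near the positive axis. Hence $\xi_r(g)\eta$ is real analytic in $b>0$ for $\eta\in\mathcal D$.

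It is therefore enough to prove the matrix elements of (14) between vectors of $\mathcal D$ for small $b$. Let $A_\epsilon=\xi_{r,\epsilon}(g)$. By Wick's theorem and (3), $\|A_\epsilon^2\eta\|^2$ is a Riemann sum in at most $4d$ variables, with summand bounded by $C\prod_{i<j}(|y_i-y_j|+\epsilon)^{-2b^2}$. There are at most $8d^2$ pairs, so Hölder's inequality bounds the sum uniformly if $16d^2b^2<1$.

In that case $\|(A_\epsilon-\min(A_\epsilon,K))\eta\|\le C/K$. By Theorem 2, $\min(A_\epsilon,K)$ converges strongly to $\min(\xi_r(g),K)$. Hence $A_\epsilon\eta\to\xi_r(g)\eta$ in norm. The lattice fields satisfy (14) by (2), and the identity passes to the limit when we let one factor act on each vector. This proves Theorem 3.

**6.** We now take $d=2$ and apply the continuum limit to the screening charges.

**Theorem 4.** *For every $b>0$ and every profile $f$,*

$$\left(\frac{Q_b(f^b)}{\Gamma(b^2)}\right)^{1/b}=\left(\frac{Q_{1/b}(f^{1/b})}{\Gamma(b^{-2})}\right)^{b}\tag{15}$$

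*as self-adjoint operators, including their domains.*

We may assume $b<1$. In this section we prove (15) up to a constant.

We use Faddeev's quantum dilogarithm $\Phi$, with the following properties [5]. It is holomorphic and zero-free for $|\mathrm{Im}\,z|<(b+1/b)/2$, and $\overline{\Phi(\bar z)}=1/\Phi(z)$. For both $\alpha=b$ and $\alpha=1/b$,

$$\Phi(z-i\alpha/2)=(1+e^{2\pi\alpha z})\,\Phi(z+i\alpha/2).$$

Uniformly in closed substrips, $\Phi(z)\to1$ as $\mathrm{Re}\,z\to-\infty$, and $e^{-i\pi z^2}\Phi(z)$ tends to a phase as $\mathrm{Re}\,z\to+\infty$.

If $X,Y$ satisfy $[X,Y]=i/2\pi$ in Weyl form, then for both values of $\alpha$

$$e^{2\pi\alpha X}+e^{2\pi\alpha Y}=\Phi(Y-X)\,e^{2\pi\alpha X}\,\Phi(Y-X)^{-1}.\tag{16}$$

This identity is well known [5, 13]. We check it in the version we need, with a form sum on the left. By the Stone–von Neumann theorem, take $Y-X$ to be multiplication by $x$ and $X=\frac i{2\pi}\partial_x$. Then $Y=e^{i\pi x^2}Xe^{-i\pi x^2}$. By the Paley–Wiener theorem, the form domain on the left consists of the functions holomorphic in $0<\mathrm{Im}\,z<\alpha/2$ with

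$$\sup_y\int(1+e^{4\pi xy})\,|\psi(x+iy)|^2dx<\infty.$$

The form itself is $\int(1+e^{2\pi\alpha x})|\psi(x+i\alpha/2)|^2dx$. Now $|\Phi(x+iy)|^{-2}$ is comparable to $1+e^{4\pi xy}$ in this strip, and equals $1+e^{2\pi\alpha x}$ on its upper edge. This proves (16).

Suppose $[X_k,X_l]=i/2\pi$ for all $k<l$. Then $X_2-X_1$ commutes with $X_3,X_4,\dots$. By induction, $\sum_ke^{2\pi\alpha X_k}=Ue^{2\pi\alpha X_1}U^{-1}$, where the unitary $U$ is built from differences of the $X_k$ and is the same for both values of $\alpha$.

For the rest of this section put $\alpha=1/b$. Let $Q_{\alpha,\epsilon}(f)$ denote the lattice sum for $Q_\alpha(f)$. Take $X_k=\varphi_\epsilon(y_k)/\pi+c_k$, with $y_k$ the lattice points and suitable constants $c_k$. We obtain the exact lattice duality

$$Q_{\alpha,\epsilon}(f)=\Lambda_\epsilon^{1-\alpha^2}\,Q_{b,\epsilon}(f^{b^2})^{\alpha^2},\qquad\Lambda_\epsilon=\epsilon\,e^{2\Delta_\epsilon(0)}.$$

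By (3), $\Lambda_\epsilon$ tends to

$$\Lambda=\exp\Big(-\iint\rho(x)\rho(y)\log|x-y|\,dx\,dy\Big).$$

So Theorem 2 gives, in the strong resolvent sense,

$$Q_{\alpha,\epsilon}(f)\to\tilde Q(f):=\Lambda^{1-\alpha^2}Q_b(f^{b^2})^{\alpha^2}.\tag{17}$$

This holds for any lattice weights approximating $f$ as in that theorem.

Let $\tilde{\mathcal E}_f$ and $\mathcal E_f$ be the forms of $\tilde Q(f)$ and $Q_\alpha(f)$. We identify them by their behaviour under shifts of the field, following the idea of Shamov's characterisation of multiplicative chaos [14]. We need four properties.

(a) The form $\tilde{\mathcal E}_f$ is monotone and homogeneous in $f$, by (17). It is covariant under translations because $Q_b$ is. Also $\tilde{\mathcal E}_f\le\mathcal E_f$. This holds on $\mathcal D$ by Mosco's condition (ii) for constant sequences, and extends by Theorem 1.

(b) Let $W$ be a Weyl operator in finitely many modes, zero mode included, with $W^*\varphi W=\varphi+h$. Then $W^*\tilde Q(f)W=\tilde Q(fe^{2\alpha h})$, since this holds on the lattice with $\rho_\epsilon*h$ in place of $h$.

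(c) The operator $\tilde Q(f)$ is injective. By (a) and (b) its kernel is invariant under these Weyl operators, which act irreducibly, and $Q_b(f^{b^2})\ne0$.

(d) If $f=f'+f''$ is cut at an interior point, then $\tilde{\mathcal E}_f=\tilde{\mathcal E}_{f'}+\tilde{\mathcal E}_{f''}$. To see this, note that differences of the $X_k$ in one part commute with all the $X_k$ in the other. The two lattice sums are therefore $e^{2\pi\alpha X}$ and $e^{2\pi\alpha Y}$ for a Weyl pair $X,Y$, and (16) applies. By (17) and (c), the groups $e^{itX}$ and $e^{itY}$ converge strongly. So the limits form a Weyl pair, $\Phi(Y-X)$ converges strongly, and (16) passes to the limit.

For $\psi\in\mathcal S$, the function $I\mapsto\tilde{\mathcal E}_{1_I}(\psi)$ is thus additive and at most $\int_I\|T(y)\psi\|^2dy$. It has a density $p_\psi$. Subdividing and using (a), we get $\tilde{\mathcal E}_f(\psi)=\int fp_\psi$ for every profile.

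Put $\kappa(y)=p_\Omega(y)/\|T(y)\Omega\|^2$. When $\Omega$ is replaced by a coherent state $W\Omega$, both numerator and denominator are multiplied by $e^{2\alpha h}$. Hence

$$\tilde{\mathcal E}_f(\psi)=\int\kappa(y)f(y)\,\|T(y)\psi\|^2dy\tag{18}$$

for all such coherent states. Up to normalisation these depend holomorphically on their parameters as elements of $\mathcal S$, and their derivatives span a dense subspace. Differentiating in the parameters and their conjugates extends (18) to $\mathcal S$. Translation covariance now makes $\kappa$ constant almost everywhere, and $\kappa>0$ by (c). By Theorem 1, $\tilde{\mathcal E}_f=\kappa\mathcal E_f$ on the domain of $\mathcal E_f$.

It remains to exclude a larger domain. By (a) and (b), the estimates (10) and (11) hold for $\tilde{\mathcal E}$. If $f'$ is the restriction of $f$ to a relatively compact subinterval, then for any $\psi$

$$\kappa\,\mathcal E_{f'}(\psi)\le\liminf_{\delta\to0}\tilde{\mathcal E}_{f'}(S_\delta\psi)\le\tilde{\mathcal E}_f(\psi).$$

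Letting $f'\uparrow f$ gives $\tilde Q(f)=\kappa Q_\alpha(f)$. So there is $C(b)>0$, independent of $f$, with

$$Q_b(f^b)^{1/b^2}=C(b)\,Q_{1/b}(f^{1/b}).\tag{19}$$

**7.** We find $C(b)$ by comparing moments at rational $b^2$.

First, $C(b)$ is continuous on $(0,1)$. The map $\alpha\mapsto Q_\alpha(1_I)$ is strong resolvent continuous, because Mosco's conditions follow from the common core $\mathcal D$ and the joint semicontinuity in Section 3. Both operators in (19) are injective, so their imaginary powers are strongly continuous in $b$. Hence $C(b)^{it}$ is continuous for every real $t$, and so is $C(b)$.

Now take the Gevrey profile $f_\delta(y)=\chi(y)e^{-y^2/2\delta^2}$ and any $\alpha>0$, and put $\beta=\alpha^2$. By Theorem 3 we may compute $\langle\Omega,Q_\alpha(f_\delta^\alpha)^n\Omega\rangle$ by inserting $e^{-tH}$ between the factors and letting $t\downarrow0$. Wick's theorem gives

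$$\lim_{t\downarrow0}\int\prod_jf_\delta(y_j)^\alpha\,\Big\langle\Omega,\prod_je^{2\alpha(\mathsf q+\mathsf py_j)}\Omega\Big\rangle\prod_{j<k}\big(1-e^{i(y_k-y_j)-(k-j)t}\big)^{-2\beta}d\mathbf y.$$

On the support, the last product tends to a smooth function, equal to 1 at the origin, times the boundary value

$$\mathcal W_\beta=\prod_{j<k}\big(0-i(y_k-y_j)\big)^{-2\beta}.$$

This is a tempered distribution, homogeneous of degree $-\beta n(n-1)$. After rescaling $\mathbf y$ by $\delta$, the test function converges in Schwartz space to a Gaussian. With $D=n-\beta n(n-1)$ we obtain

$$\lim_{\delta\to0}\delta^{-D}\langle\Omega,Q_\alpha(f_\delta^\alpha)^n\Omega\rangle=\langle\Omega,e^{2n\alpha\mathsf q}\Omega\rangle\,\alpha^{-D/2}\,\mathcal W_\beta(e^{-|\mathbf y|^2/2}).\tag{20}$$

Shifting the $j$th contour to $\mathbb R+ij$ shows that the last factor is entire in $\beta$. For $\beta<0$, $\mathcal W_\beta$ is $\prod_{j<k}|y_k-y_j|^{-2\beta}$ times a phase depending only on the ordering of the points. These phases sum to $\prod_{j=1}^n\sin(\pi j\beta)/\sin(\pi\beta)$ over the $n!$ orderings. Mehta's integral [15] states that, for $\lambda\geq0$,

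$$\int_{\mathbb R^n}e^{-|\mathbf y|^2/2}\prod_{j<k}|y_k-y_j|^{2\lambda}d\mathbf y=(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+j\lambda)}{\Gamma(1+\lambda)}.$$

Together with the reflection formula for $\Gamma$, it gives for all $\beta>0$

$$\mathcal W_\beta(e^{-|\mathbf y|^2/2})=\frac{(2\pi)^{n/2}}{n!}\prod_{j=1}^n\frac{\Gamma(\beta)}{\Gamma(j\beta)}.$$

Let $b^2=m/n$. Then (19) says $Q_b(f_\delta^b)^n=C(b)^m\,Q_{1/b}(f_\delta^{1/b})^m$. Apply (20) to both sides. The exponent $D=m+n-mn$ is the same on both, and so is the zero-mode factor, since $nb=m/b$. Thus

$$\Gamma(b^2)^nA(m,n)=C(b)^m\,\Gamma(b^{-2})^mA(n,m),\qquad A(m,n)=\frac{(n/m)^{D/4}(2\pi)^{n/2}}{n!\prod_{j=1}^n\Gamma(jm/n)}.$$

Gauss's multiplication formula, applied to each $\Gamma(m\cdot j/n)$, gives

$$A(m,n)=\frac{(2\pi)^{mn/2}\;n^{(m-3n-mn)/4}\;m^{(n-3m-mn)/4}}{\prod_{j=1}^n\prod_{k=1}^m\Gamma(j/n+k/m)}.$$

This is symmetric in $m$ and $n$. Hence $C(b)=\Gamma(b^2)^{1/b^2}/\Gamma(b^{-2})$ for rational $b^2$, and by continuity for all $b\in(0,1)$. This proves Theorem 4.

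**8.** We can now see that the bound on the charges in Theorem 2 cannot be raised. By (15) and (17), for every $\alpha>1$,

$$Q_{\alpha,\epsilon}(f)\to Z\,Q_\alpha(f),\qquad Z=\Lambda^{1-\alpha^2}\,\frac{\Gamma(\alpha^{-2})^{\alpha^2}}{\Gamma(\alpha^2)}.$$

Property (a) gives $Z\le1$ for every admissible $\rho$. Widening $\rho$ slightly lowers $\Lambda$ and raises $Z$, so in fact $0<Z<1$. Beyond the self-dual point the lattice sums therefore still converge, but they remember the mollifier. This differs from ordinary multiplicative chaos, whose Wick-normalised approximations tend to zero beyond the critical coupling.

Ordinary chaos underlies the probabilistic construction of Euclidean Liouville theory and of its conformal blocks for $c>25$ [16, 17]. The results here concern the non-commuting real-time chiral fields, and use nothing from that construction.

We have not settled convergence at $b=1$. We have also kept the screening integrals inside an interval of length less than $2\pi$, which covers the interval $[0,\pi]$ considered in [1]. The Bloch-wave fields [3], and the Cremmer–Gervais basis for $d>2$ [18], involve the monodromy around the whole circle and are not treated here.
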